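\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem*{thm1}{Theorem~1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\ssm}{\smallsetminus}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\alv{{\alpha^\vee}}
\def\bev{{\beta^\vee}}
\def\gav{{\gamma^\vee}}
\def\dev{{\delta^\vee}}

\begin{document}

\title{A recursion for curve neighborhoods of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  A theorem of Buch and Mihalcea computes the curve neighborhoods of a
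  Schubert variety in $G/P$ by means of Hecke products of reflections.
  Its proof depends on a long analysis of the individual root systems.
  We give a short proof that is the same in all Lie types.  It is
  based on an elementary recursion that lowers the degree by one
  simple coroot.
\end{abstract}

\maketitle


\section{Introduction}

Let $P$ be a parabolic subgroup of a connected semisimple complex Lie
group $G$, and set $X = G/P$.  The rational curves of an effective
degree $d \in H_2(X)$ that meet a subvariety $\Omega \subset X$ sweep
out a subset of $X$, whose closure $\Gamma_d(\Omega)$ is called the
{\em curve neighborhood\/} of $\Omega$.  The curve neighborhoods of
Schubert varieties govern the two-point Gromov-Witten invariants of
$X$, both in cohomology and in $K$-theory.

Buch, Chaput, Mihalcea, and Perrin \cite{BCMP} showed that a curve
neighborhood of a Schubert variety is a Schubert variety, and they
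determined it when $X$ is cominuscule.  The answer for arbitrary $X$
was found by Buch and Mihalcea \cite{BM}.  It has since been applied
to minimal degrees in quantum products \cite{Bar}, to presentations of
quantum $K$-theory rings \cite{GMSXZZ}, and to spaces of conics
\cite{KP}.  The purpose of this paper is to give a simple proof of
their theorem.

To state it, choose a Borel subgroup $B \subset P$ and a maximal torus
$T \subset B$, and let $W$ be the Weyl group.  The Schubert variety of
$w \in W$ is $X(w) = \overline{Bw.P}$.  The group $H_2(X)$ is a
quotient of the coroot lattice, so the coroot $\alv$ of a positive
root $\al$ can be regarded as a degree.  The {\em Hecke product\/}
$u \cdot v$ is the monoid structure on $W$ in which $w \cdot s_\be$ is
the longer of the elements $w$ and $w s_\be$, for each simple
reflection $s_\be$.

\begin{thm1}[Buch and Mihalcea]
  Let $w \in W$ and $0 < d \in H_2(X)$.  If $\al$ is maximal among the
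  positive roots that satisfy $\alv \leq d$ in $H_2(X)$, then
  \[
  \Gamma_d(X(w)) = \Gamma_{d-\alv}(X(w \cdot s_\al)) \,.
  \]
\end{thm1}

The proof in \cite{BM}, which is the only one we know of, takes the
rule $z_d = s_\al \cdot z_{d-\alv}$ as the definition of an element
$z_d \in W$ for each effective $d \in H_2(G/B)$.  One must then show
that $z_d$ does not depend on the choice of maximal roots, and that no
other way to decompose $d$ does better.  This is deduced from Lemmas
4.4, 4.7, and 4.10 of \cite{BM}.  All three are verified separately in
the classical and the exceptional types.  The last one takes several
pages of calculations with Hecke products, and Buch and Mihalcea ask
for a type independent proof of it.

We start instead from the set $Z_d$ of all ordinary products
$s_{\ga_1} \cdots s_{\ga_k}$ of reflections in positive roots such that
$\ga_1^\vee + \dots + \ga_k^\vee \leq d$.  By moving a single simple
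reflection through such a product, we show that $Z_d$ is a Bruhat
interval $[1,z_d]$, and that
\begin{equation}\label{eqn:rec}
  z_d = s_\be \cdot z_{d-\bev} \cdot s_\be
  \quad \text{for every simple root $\be$ with $(\be,d) > 0$.}
\end{equation}
Maximal roots play no role in this recursion.  If $\al$ is a maximal
root of $d$, then (\ref{eqn:rec}) lets us remove the simple coroots of
$d - \alv$ one at a time, and the simple reflections that come out
commute with $s_\al$ for the Hecke product.  This gives
$z_d = s_\al \cdot z_{d-\alv}$, and Theorem~1 follows by comparing
$T$-fixed points.

The elements of $Z_d$ are the end points of the chains of $T$-stable
curves studied by Fulton and Woodward \cite{FW}.  The same set occurs
in \cite[\S5.2]{BM}, where the existence of its largest element is
obtained as a consequence of Theorem~1.  The operation
$z \mapsto s_\be \cdot z \cdot s_\be$ is familiar from the work of
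Richardson and Springer on involutions \cite{RS}.  In type A, a
related comparison of $z_d$ and $z_{d-\bev}$ is derived from the
formula of Buch and Mihalcea in \cite{GMSXZZ}.  We have not seen the
recursion (\ref{eqn:rec}) itself in the literature.  Some short steps
in our proof are adapted from \cite{BM}; they are identified where
they occur and are proved in full.  We assume no result from
\cite{BM} or \cite{BCMP}, and we do not use the classification of
root systems.

Section~\ref{sec:schubert} lists the standard facts that we need, and
Section~\ref{sec:hecke} contains two lemmas about the Hecke product.
The main argument is in Section~\ref{sec:zd}, where we prove
(\ref{eqn:rec}) and apply it to maximal roots.
Section~\ref{sec:nbhd} completes the proof of Theorem~1.


\section{Roots and Schubert varieties}\label{sec:schubert}

Our notation follows \cite{BM}.  We write $R \supset R^+ \supset
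\Delta$ for the sets of roots, positive roots, and simple roots,
$(-,-)$ for a $W$-invariant inner product on $\R\Delta$, and $\alv =
2\al/(\al,\al)$ for the coroot of $\al$.  For $x,y \in \R\Delta$, the
inequality $x \leq y$ means that $y-x$ has non-negative coefficients
in the basis $\Delta$, or equivalently in the basis $\Delta^\vee$ of
simple coroots.  Let $\rho$ be half the sum of the positive roots, and
set $I(w) = \{\ga \in R^+ \mid w(\ga) < 0\}$ for $w \in W$.  The
following facts hold in every root system, including the system of
coroots; see \cite[\S9--10]{Hum}.

\begin{itemize}
\item[(R1)] Let $\be \in \Delta$.  Then $s_\be$ permutes $R^+ \ssm
  \{\be\}$, we have $(\rho,\bev)=1$, and $(\be,\be') \leq 0$ for all
  $\be' \in \Delta \ssm \{\be\}$.
\item[(R2)] Let $w \in W$.  Then $\ell(w) = |I(w)|$ and $\rho -
  w^{-1}(\rho) = \sum_{\ga \in I(w)} \ga$.  A simple root $\be$
  belongs to $I(w)$ if and only if $\ell(w s_\be) < \ell(w)$.
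\item[(R3)] Let $\al$ and $\ga$ be roots with $\al \neq \pm\ga$.  The
  product of the integers $(\al,\gav)$ and $(\ga,\alv)$ is at most
  $3$.  If $(\al,\ga) < 0$, then $\al+\ga$ is a root.
\end{itemize}

Let $W_P$, $R^+_P$, and $\Delta_P$ be the Weyl group, the positive
roots, and the simple roots of the Levi subgroup of $P$ that contains
$T$.  Then $H_2(X) = \Z\Delta^\vee/\Z\Delta_P^\vee$.  Elements of this
group are compared by means of the coefficients of $\bev$ for $\be \in
\Delta\ssm\Delta_P$, and a degree $d$ is {\em effective\/} if $d \geq
0$.

Each $B$-orbit in $X$ contains exactly one $T$-fixed point, which has
the form $u.P$ with $u \in W$.  A $B$-stable subset of $X$ is
therefore determined by the $T$-fixed points that it contains.  The
set of $T$-fixed points in $X(w)$ is $[1,w].P$, where $[1,w] = \{u \in
W \mid u \leq w\}$ is an interval in the Bruhat order.  The
irreducible $T$-stable curves through $u.P$ are the curves $u.C_\ga$
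for $\ga \in R^+\ssm R^+_P$.  Here $C_\ga \cong \bP^1$ is a curve of
degree $\gav \in H_2(X)$ whose $T$-fixed points are $1.P$ and
$s_\ga.P$; see \cite[\S3--4]{FW}.


\section{Hecke products and Bruhat intervals}\label{sec:hecke}

A dot always indicates the Hecke product.  Juxtaposition indicates the
group product, also when the factors are subsets of $W$.  For $\be \in
\Delta$ we set $W_\be = \{1,s_\be\}$.  The subword property
\cite[Thm.~2.2.2]{BB} says that $[1,v] = W_{\be_1} \cdots W_{\be_k}$
whenever $v = s_{\be_1} \cdots s_{\be_k}$ is a reduced expression.  It
leads to a well known description of the Hecke product, which could
also serve as its definition.

\begin{lemma}\label{lem:interval}
  For all $u,v \in W$ we have $[1,u]\,[1,v] = [1,u \cdot v]$.
\end{lemma}
\begin{proof}
  By using a reduced expression for $v$, we reduce to the case $v =
  s_\be$.  If $u s_\be > u$, then $[1,u] W_\be = [1,u s_\be]$ by the
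  subword property.  If $u s_\be < u$, then $[1,u] = [1,u s_\be]
  W_\be$ for the same reason, and hence $[1,u] W_\be = [1,u]$.
\end{proof}

It follows that $\ell(u \cdot v) \leq \ell(u) + \ell(v)$.  Since
inversion preserves the Bruhat order, it also follows that $(u \cdot
v)^{-1} = v^{-1} \cdot u^{-1}$.  The next lemma is one direction of
\cite[Prop.~4.8(a)]{BM}.

\begin{lemma}\label{lem:commute}
  If $\al \in R^+$ and $\be \in \Delta$ satisfy $(\al,\be) \geq 0$,
  then $s_\al \cdot s_\be = s_\be \cdot s_\al$.
\end{lemma}
\begin{proof}
  If $(\al,\be) = 0$, then $s_\al(\be) = \be$, so $s_\al \cdot s_\be =
  s_\al s_\be$ is a product of commuting reflections.  If $(\al,\be) >
  0$, then the root $s_\al(\be) = \be - (\be,\alv)\al$ is negative, as
  it is smaller than a simple root, so $s_\al \cdot s_\be = s_\al$.
  In both cases $s_\al \cdot s_\be$ is equal to its inverse, which is
  $s_\be \cdot s_\al$.
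\end{proof}


\section{Recursive construction of $z_d$}\label{sec:zd}

\subsection{Products of reflections}

All degrees in this section belong to $H_2(G/B) = \Z\Delta^\vee$.  A
{\em factorization\/} of $u \in W$ is an expression $u = s_{\ga_1}
s_{\ga_2} \cdots s_{\ga_k}$ with $k \geq 0$ and $\ga_i \in R^+$.  Its
{\em degree\/} is $\ga_1^\vee + \dots + \ga_k^\vee$.  For $d \geq 0$
we set
\[
Z_d = \{ u \in W \mid \text{$u$ has a factorization of degree at most
  $d$} \} \,.
\]

\begin{prop}\label{prop:key}
  Let $d \geq 0$ and let $\be \in \Delta$ satisfy $(\be,d) > 0$.  Then
  $d \geq \bev$ and
  \[
  Z_d = W_\be\, Z_{d-\bev}\, W_\be \,.
  \]
\end{prop}
\begin{proof}
  By (R1), the only simple coroot that pairs positively with $\be$ is
  $\bev$, so $d \geq \bev$.  Let $u \in Z_d$.  We will show that the
  double coset $W_\be u W_\be$ meets $Z_{d-\bev}$ and is contained in
  $Z_d$.  This suffices, because it gives
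  $Z_d \subset W_\be Z_{d-\bev} W_\be \subset W_\be Z_d W_\be \subset
  Z_d$.

  Set $s = s_\be$ and choose a factorization of $u$ of degree at most
  $d$.  For each $\ga \in R^+ \ssm \{\be\}$ we have
  \[
  s\, s_\ga = s_{s(\ga)}\, s \,, \qquad
  s(\ga) \in R^+ \ssm \{\be\} \,, \qquad
  s(\ga)^\vee = \gav - (\be,\gav)\,\bev \,.
  \]
  Use this relation to move all factors equal to $s$ to the right end,
  and then delete them.  The result is a factorization of an element
  $v \in u W_\be$ in which $s$ does not occur.  Its degree $e$ differs
  from the original degree by a multiple of $\bev$.  By applying $s$
  to all its roots we obtain a factorization of $svs$ of degree $s(e)
  = e - (\be,e)\,\bev$.  Since $(\be,s(e)) = -(\be,e)$, we may
  interchange $v$ and $svs$ if necessary and assume that the integer
  $a = -(\be,e)$ is non-negative.

  Let $c \in \Z$ be the coefficient of $\bev$ in $d-e$.  The
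  coefficients of all other simple coroots in $d-e$ are non-negative,
  so (R1) gives
  \[
  2c \ \geq \ (\be,d-e) \ = \ (\be,d) + a \ > \ a \ \geq \ 0 \,.
  \]
  Thus $c \geq 1$, that is, $e + \bev \leq d$.  This shows that $v \in
  Z_{d-\bev}$ and that $v$, $sv$, and $vs$ belong to $Z_d$.  The
  remaining element $svs$ of the double coset has factorizations of
  degrees $e + 2\bev$ and $s(e) = e + a\bev$.  If $c \geq 2$, then the
  first of these degrees is at most $d$.  If $c = 1$, then $a \leq 1$,
  and the second is at most $d$.
\end{proof}

\begin{cor}\label{cor:zd}
  For each $d \geq 0$ there is a unique element $z_d \in W$ such that
  $Z_d = [1,z_d]$.  These elements satisfy the recursion
  {\rm(\ref{eqn:rec})}.  If $d > 0$, then $\ell(z_d) \leq
  2(\rho,d)-1$.
\end{cor}
\begin{proof}
  We use induction on $d$, starting from $Z_0 = \{1\}$.  If $d > 0$,
  then $(d,d) > 0$, so $(\be,d) > 0$ for at least one $\be \in
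  \Delta$.  For any such $\be$, Proposition~\ref{prop:key} and
  Lemma~\ref{lem:interval} give $Z_d = [1,\, s_\be \cdot z_{d-\bev}
  \cdot s_\be]$.  If $d = \bev$, then $z_d = s_\be$ has length $1 =
  2(\rho,d)-1$.  Otherwise $\ell(z_d) \leq \ell(z_{d-\bev}) + 2 \leq
  2(\rho,d) - 1$.
\end{proof}

\begin{remark}
  The following picture motivates Proposition~\ref{prop:key}, but is
  not used in any proof.  Let $P_\be \supset B$ be the minimal
  parabolic subgroup of $\be$.  A map $\bP^1 \to G/B$ of degree $d$
  defines a section of the ruled surface obtained by pulling back $G/B
  \to G/P_\be$ to $\bP^1$.  This section has self-intersection
  $(\be,d)$.  When this number is positive, the section can be
  degenerated so that a fiber, of degree $\bev$, breaks off.  Sections
  of flag bundles over a rational curve are also used in Woodward's
  proof of Peterson's comparison formula \cite{Woo}.
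\end{remark}

\subsection{Maximal roots}

As in \cite{BM}, a {\em maximal root\/} of $d$ means a maximal element
of $\{\ga \in R^+ \mid \gav \leq d\}$.  We need two properties of
these roots.  The proof of part (b) below is adapted from that of
\cite[Thm.~6.1]{BM}; for the count of inversions, see also
\cite[Lemma~4.3]{BFP} and \cite[\S3.1]{Sch}.

\begin{lemma}\label{lem:max}
  Let $\al$ be a maximal root of $d$.\smallskip

  \noindent{\rm(a)} If $\be \in \Delta$ and $\alv + \bev \leq d$, then
  $(\al,\be) \geq 0$.\smallskip

  \noindent{\rm(b)} We have $z_{\alv} = s_\al$.
\end{lemma}
\begin{proof}
  (a) Suppose that $(\al,\be) < 0$.  By (R3), applied to the coroots,
  we have $\alv + \bev = \gav$ for some $\ga \in R^+$.  Since
  \[
  |\gav|^2 = |\alv|^2 + \big(1 + (\be,\alv)\big)\, |\bev|^2
  \leq |\alv|^2 \,,
  \]
  we get $|\ga| \geq |\al|$, and therefore $\ga = \frac12 |\ga|^2 \gav
  > \frac12 |\al|^2 \alv = \al$.  As $\gav \leq d$, this contradicts
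  the maximality of $\al$.

  (b) We first show that $(\ga,\alv) \leq 1$ for all $\ga \in I(s_\al)
  \ssm \{\al\}$.  Suppose that $m = (\ga,\alv) \geq 2$.  Then
  $(\al,\gav) = 1$ by (R3).  The positive root $\de = -s_\al(\ga) =
  m\al - \ga$ has coroot $\dev = -s_\al(\gav) = \alv - \gav$, so both
  $\gav$ and $\dev$ are smaller than $\alv \leq d$.  Furthermore,
  $\al - \ga = s_\ga(\al)$ is a root.  If it is negative then $\ga >
  \al$, and if it is positive then $\de > \al$.  Both conclusions
  contradict the maximality of $\al$.

  It now follows from (R2) that
  \[
  2(\rho,\alv) = (\rho - s_\al(\rho), \alv) = \sum_{\ga \in I(s_\al)}
  (\ga,\alv) \leq \ell(s_\al) + 1 \,,
  \]
  so $\ell(z_{\alv}) \leq \ell(s_\al)$ by Corollary~\ref{cor:zd}.
  Since $s_\al \in Z_{\alv} = [1,z_{\alv}]$, the two elements are
  equal.
\end{proof}

\begin{thm}\label{thm:greedy}
  If $\al$ is a maximal root of $d \in \Z\Delta^\vee$, then $z_d =
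  s_\al \cdot z_{d-\alv}$.
\end{thm}
\begin{proof}
  We use induction on $e = d - \alv$.  The case $e = 0$ is
  Lemma~\ref{lem:max}(b).  If $e > 0$, then choose $\be \in \Delta$
  with $(\be,e) > 0$.  Since $\bev \leq e$, the root $\al$ is also a
  maximal root of $d - \bev$, and Lemma~\ref{lem:max}(a) shows that
  $(\al,\be) \geq 0$.  Hence $(\be,d) \geq (\be,e) > 0$, so
  (\ref{eqn:rec}) applies to both $d$ and $e$.  Together with the
  induction hypothesis and Lemma~\ref{lem:commute}, this yields
  \[
  z_d = s_\be \cdot z_{d-\bev} \cdot s_\be
  = s_\be \cdot s_\al \cdot z_{e-\bev} \cdot s_\be
  = s_\al \cdot s_\be \cdot z_{e-\bev} \cdot s_\be
  = s_\al \cdot z_e \,. \qedhere
  \]
\end{proof}

\begin{example}
  Let $R$ have type $G_2$, with short simple root $\be_1$ and long
  simple root $\be_2$.  Write $s_i = s_{\be_i}$, and write $z_{a,b} =
  z_d$ for $d = a\be_1^\vee + b\be_2^\vee$.  Since $(\be_1,d) = 2a-b$
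  and $(\be_2,d) = 2b-3a$, the recursion produces, in turn,
  \[
  z_{0,1} = s_2 \,, \quad z_{1,1} = s_1 s_2 s_1 \,, \quad
  z_{1,2} = s_2 s_1 s_2 s_1 s_2 \,, \quad z_{2,2} = (s_2 s_1)^3 \,.
  \]
  The highest root $\theta$ has coroot $\be_1^\vee + 2\be_2^\vee$, and
  we find $z_{1,2} = s_\theta$ and $z_{2,2} = s_\theta \cdot s_1$, in
  agreement with Theorem~\ref{thm:greedy}.
\end{example}

\begin{remark}
  By Theorem~\ref{thm:greedy}, our $z_d$ is the element defined in
  \cite[Def.~4.6]{BM}.  Concatenation of factorizations shows that
  $Z_d Z_{d'} \subset Z_{d+d'}$, so $z_d \cdot z_{d'} \leq z_{d+d'}$.
  Since $[1,s_\al] \subset Z_{\alv}$, we obtain in the same way that
  $s_\al \cdot z_d \leq z_{\alv+d}$ and $s_\al \cdot s_\ga \leq
  z_{\alv+\gav}$ for all $\al,\ga \in R^+$.  This gives type
  independent proofs of Theorem~4.11 and Lemma~4.10(b) in \cite{BM}.
\end{remark}


\section{Curve neighborhoods}\label{sec:nbhd}

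\subsection{Fixed points}

For $0 < d \in H_2(X)$, let $\Mb_{0,2}(X,d)$ be the projective moduli
space of two-pointed stable maps to $X$ of genus zero and degree $d$
\cite{FP}, with evaluation maps $\ev_1$ and $\ev_2$.  As in
\cite[\S5.1]{BM}, we work with the description
\[
\Gamma_d(\Omega) = \ev_1(\ev_2^{-1}(\Omega))
\]
of the curve neighborhood of a closed subvariety $\Omega$.  It agrees
with the one in the introduction, because the maps with domain $\bP^1$
form a dense open $G$-stable subset of $\Mb_{0,2}(X,d)$, which by
homogeneity is dense in each fiber of $\ev_2$.  In concrete terms, $x
\in \Gamma_d(\Omega)$ if and only if there is a map of degree $d$ from
a tree of projective lines to $X$ whose image contains $x$ and meets
$\Omega$.  We also set $\Gamma_0(\Omega) = \Omega$.

A {\em lift\/} of an effective degree $d \in H_2(X)$ is an element $e
\geq 0$ of $\Z\Delta^\vee$ that maps to $d$.  A lift is determined by
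its coefficients of $\bev$ for $\be \in \Delta_P$, and we call it {\em
  sufficiently large\/} if all of these coefficients are sufficiently
large.  Such lifts are also used in \cite[\S4.2]{BM}.  The next proof
is the usual fixed point argument, as found in \cite{FW} and
\cite[\S5.1]{BM}.

\begin{prop}\label{prop:fixed}
  Let $w \in W$ and $0 \leq d \in H_2(X)$.  For every sufficiently
  large lift $e$ of $d$ we have $\Gamma_d(X(w)) = X(w \cdot z_e)$.
\end{prop}
\begin{proof}
  Both sides are $B$-stable, so it is enough to compare their
  $T$-fixed points.  By Lemma~\ref{lem:interval} and
  Corollary~\ref{cor:zd}, the set of $T$-fixed points in $X(w \cdot
  z_e)$ is $[1,w] Z_e.P$.  If $d = 0$, then $Z_e \subset W_P$ and this
  set is $[1,w].P$, as required.  Assume from now on that $d > 0$.

  Let $v \leq w$, and let $s_{\ga_1} \cdots s_{\ga_k}$ be a
  factorization of degree at most $e$.  Choose simple roots
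  $\ga_{k+1}, \dots, \ga_n$ such that $\ga_1^\vee + \dots + \ga_n^\vee
  = e$, and set $v_i = v s_{\ga_1} \cdots s_{\ga_i}$ for $0 \leq i
  \leq n$.  If $\ga_i \in R^+_P$, then $v_{i-1}.P = v_i.P$ and
  $\ga_i^\vee$ vanishes in $H_2(X)$.  Otherwise the curve
  $v_{i-1}.C_{\ga_i}$ joins $v_{i-1}.P$ to $v_i.P$.  These curves
  define a map of degree $d$ from a chain of projective lines to $X$,
  whose image contains both $v.P \in X(w)$ and $v_k.P$.  Therefore
  $[1,w] Z_e.P \subset \Gamma_d(X(w))$.

  Conversely, let $x \in \Gamma_d(X(w))$ be a $T$-fixed point.  The
  set $\ev_1^{-1}(x) \cap \ev_2^{-1}(X(w))$ is non-empty, projective,
  and $T$-stable, so it contains a $T$-fixed stable map by Borel's
  fixed point theorem.  The image of this map is a connected union of
  irreducible $T$-stable curves whose degrees add up to at most $d$.
  It contains $x$ and a point $v.P$ with $v \leq w$, namely the image
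  of the second marked point.  Distinct components can meet only in
  $T$-fixed points.  By following a path from $v.P$ to $x$ that uses
  each component at most once, we obtain $x = v s_{\ga_1} \cdots
  s_{\ga_k}.P$, where $\ga_1^\vee + \dots + \ga_k^\vee \leq d$ in
  $H_2(X)$.  For any sufficiently large lift $e$, this sum is at most
  $e$ in $\Z\Delta^\vee$, and hence $x \in [1,w] Z_e.P$.  Since there
  are only finitely many $T$-fixed points $x$, the proposition
  follows.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~1]
  Let $e$ be a sufficiently large lift of $d$.  Then $e - \alv$ is a
  sufficiently large lift of $d - \alv$; in particular, $\alv \leq e$.
  Any positive root $\ga$ with $\gav \leq e$ satisfies $\gav \leq d$
  in $H_2(X)$, so $\al$ is a maximal root of $e$.
  Proposition~\ref{prop:fixed} and Theorem~\ref{thm:greedy} now give
  \[
  \Gamma_d(X(w)) = X(w \cdot z_e) = X(w \cdot s_\al \cdot z_{e-\alv})
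  = \Gamma_{d-\alv}(X(w \cdot s_\al)) \,. \qedhere
  \]
\end{proof}

We conclude with the closed form of the theorem that is stated in
\cite[Thm.~5.1]{BM}.  A {\em greedy decomposition\/} of an effective
degree $d \in H_2(X)$ is a sequence $(\al_1,\dots,\al_k)$ with $d =
\al_1^\vee + \dots + \al_k^\vee$ in $H_2(X)$, in which each $\al_i$ is
maximal among the roots $\ga \in R^+\ssm R^+_P$ that satisfy $\gav
\leq d - \al_1^\vee - \dots - \al_{i-1}^\vee$.

\begin{cor}
  Let $(\al_1,\dots,\al_k)$ be a greedy decomposition of $d \in
  H_2(X)$, and let $z_d^P$ be the shortest element of the coset
  $(s_{\al_1} \cdot \ldots \cdot s_{\al_k}) W_P$.  Then
  $\Gamma_d(X(w)) = X(w \cdot z_d^P)$ for all $w \in W$, and $z_d^P$
  is independent of the greedy decomposition.
\end{cor}
\begin{proof}
  A root larger than $\al_i$ cannot belong to $R^+_P$, so $\al_i$ is
  also maximal in the sense of Theorem~1.  By applying that theorem
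  $k$ times we get $\Gamma_d(X(w)) = X(w \cdot z)$, where $z =
  s_{\al_1} \cdot \ldots \cdot s_{\al_k}$.  The set of $T$-fixed
  points of this variety is $[1,w][1,z].P$, and $[1,z].P =
  [1,z_d^P].P$ because $X(z) = X(z_d^P)$.  Thus $X(w \cdot z) = X(w
  \cdot z_d^P)$.  The last claim follows by taking $w = 1$.
\end{proof}


\begin{thebibliography}{99}

\bibitem{Bar}
C.~B\"arligea, \emph{Curve neighborhoods and minimal degrees in
  quantum products}, arXiv:1612.04221.

\bibitem{BB}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups},
Graduate Texts in Mathematics, vol.~231, Springer, New York, 2005.

\bibitem{BFP}
F.~Brenti, S.~Fomin, and A.~Postnikov, \emph{Mixed Bruhat operators
  and Yang-Baxter equations for Weyl groups}, Internat. Math. Res.
Notices (1999), no.~8, 419--441.

\bibitem{BCMP}
A.~S. Buch, P.-E. Chaput, L.~C. Mihalcea, and N.~Perrin,
\emph{Finiteness of cominuscule quantum $K$-theory}, Ann. Sci. \'Ec.
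Norm. Sup\'er. (4) \textbf{46} (2013), 477--494.

\bibitem{BM}
A.~S. Buch and L.~C. Mihalcea, \emph{Curve neighborhoods of Schubert
  varieties}, J. Differential Geom. \textbf{99} (2015), 255--283.
Statement numbers refer to arXiv:1303.6013, version of March 2013.

\bibitem{FP}
W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps and quantum
  cohomology}, Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure
Math., vol.~62, Part~2, Amer. Math. Soc., Providence, RI, 1997,
pp.~45--96.

\bibitem{FW}
W.~Fulton and C.~Woodward, \emph{On the quantum product of Schubert
  classes}, J. Algebraic Geom. \textbf{13} (2004), 641--661.

\bibitem{GMSXZZ}
W.~Gu, L.~C. Mihalcea, E.~Sharpe, W.~Xu, H.~Zhang, and H.~Zou,
\emph{Quantum K Whitney relations for partial flag varieties},
arXiv:2310.03826.

\bibitem{Hum}
J.~E. Humphreys, \emph{Introduction to Lie algebras and representation
  theory}, Graduate Texts in Mathematics, vol.~9, Springer, New York,
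1972.

\bibitem{KP}
M.~Kwon and N.~Perrin, \emph{Sphericality of spaces of conics on
  homogeneous spaces}, arXiv:2606.17779.

\bibitem{RS}
R.~W. Richardson and T.~A. Springer, \emph{The Bruhat order on
  symmetric varieties}, Geom. Dedicata \textbf{35} (1990), 389--436.

\bibitem{Sch}
F.~Schremmer, \emph{Affine Bruhat order and Demazure products},
arXiv:2205.02633.

\bibitem{Woo}
C.~T. Woodward, \emph{On D.~Peterson's comparison formula for
  Gromov-Witten invariants of $G/P$}, Proc. Amer. Math. Soc.
\textbf{133} (2005), 1601--1609.

\end{thebibliography}

\end{document}
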